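# ENDOSCOPIC CHARACTER IDENTITIES FOR METAPLECTIC GROUPS VIA LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of C. Luo's endoscopic character identities for tempered representations of $Mp_{2n}$. We deduce them from the identities for odd orthogonal groups, using the Cayley transform, the moment maps and the Fourier transform on Lie algebras. No automorphic forms on $Mp_{2n}$ are used.

## 1. INTRODUCTION

The genuine representations of $Mp(2n)$ are tied to those of $SO(2n+1)$ in two ways. One is the theta correspondence, which Adams–Barbasch [AB98] and Gan–Savin [GS12] turned into a local Langlands correspondence (LLC). The other is endoscopy, developed by Adams [Ada98] and Renard [Ren99] over $\mathbb R$ and by W.W. Li [Li11] in general. The character identities conjectured in [GL16] say that the two agree. Luo proved them in [Luo20]. His proof is the only one we know, and later work such as [Li24] takes the result as an input.

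Let $F$ be a local field of characteristic 0 and $\psi$ a non-trivial character of $F$. Let $W$ be a symplectic space of dimension $2n$, and $\tilde G$ the eightfold metaplectic cover of $G=Sp(W)$. A tempered parameter $\phi:WD_F\to Sp_{2n}(\mathbb C)$ has a packet $\{\pi_\eta:\eta\in\hat A_\phi\}$ on the pure inner forms of $SO(2n+1)$, where $A_\phi$ is the component group of its centralizer. The theta lifts $\tilde\pi_\eta=\theta(\pi_\eta)$ form its packet on $\tilde G$. Let $\Theta_\phi$ be the sum of the characters of those $\pi_\eta$ which live on the split group.

**Main Theorem.** *Let $\phi$ be tempered and let $s$ centralize $\phi$, with $s^2=1$. Let $\phi',\phi''$ be the $+1$ and $-1$ eigenspaces of $s$, of dimensions $2n',2n''$. Put $H_s=SO(2n'+1)\times SO(2n''+1)$. Then*
$$Trans_{H_s}^{\tilde G}(\Theta_{\phi'}\otimes\Theta_{\phi''})=\epsilon(1/2,\phi'',\psi)\sum_{\eta\in\hat A_\phi}\eta(s)\,\Theta_{\tilde\pi_\eta}.$$

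The idea is to move both sides to $\mathfrak{sp}(W)$ by the Cayley transform and take Fourier transforms. The theta correspondence then becomes the identity map, and each side factors into a part depending on $\phi'$ and a part depending on $\phi''$. So it suffices to treat $s=1$ and $s=-1$. The first case is non-standard endoscopy, and the second follows from the first by the formula for the central character.

Besides standard harmonic analysis, we use three things:

- the LLC for $SO(2n+1)$ and the basic properties of $\theta$, which define the packets;
- the formula for the central character of $\theta(\pi)$;
- the compatibility of Lie algebra transfer with the Fourier transform.

For $p$-adic $F$ the last result is deep, but it is the one from which the existence of the transfer in the Main Theorem is derived.

The proof in [Luo20] also needs the trace formula for $\tilde G$ and its elliptic stabilization, the multiplicity formulas of Gan–Ichino [GI18] and of Arthur, the spherical fundamental lemma for $\tilde G$, the description of the image of the transfer, and a globalization of parameters. We use none of these. We also need neither the real identities of Adams and Renard, nor a reduction to discrete parameters, nor a separate treatment of $n'=n''$ or of residue characteristic 2.

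Several ideas are borrowed. Przebinda [Prz91] introduced the Cayley transform and the moment maps into the study of characters of dual pairs. For $p$-adic equal rank pairs, Gan [Gan21] announced the character identity (10) below, together with a description of it in these geometric terms. Our proof of (10) follows Mesland–Şengün [MS24], and rests on a construction of J.-S. Li [JSL89] and an identity of Gan–Ichino [GI14]. We give it in full because we also need it over $\mathbb R$. The comparison with endoscopic transfer, in Lemma 3.4.1 and Section 5.2, appears to be new.

Section 2 states what we use about the LLC. Section 3 treats endoscopy on Lie algebras, and Section 4 the theta correspondence. The Main Theorem is proved in Section 5.

## NOTATIONS AND FACTS

- $A\doteq B$ means $A=CB$ for a non-zero constant $C$ depending only on $F$, $\psi$ and the ranks $n,n',n''$.
- $\omega_\psi$ is the Weil representation of $\tilde G$ and $\Theta_\psi$ its character. The element $-1\in\tilde G$ is the one acting in $\omega_\psi$ as the parity operator. Put $\xi(\tilde g)=\Theta_\psi(-\tilde g)/|\Theta_\psi(-\tilde g)|$.
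- $V_0$ is the sum of $n$ hyperbolic planes and the line $\langle1\rangle$, whose Weil representation is $\omega_\psi$. The letter $V$ runs over the quadratic spaces with the dimension and discriminant of $V_0$. The Kottwitz sign $e(V)$ is the ratio of the Hasse invariants of $V$ and $V_0$.
- For an étale algebra $K$ with involution $u\mapsto\bar u$ and fixed algebra $K^\#$, $sgn_K$ is the product of the norm residue characters over the factors of $K^\#$.
- $\gamma_\psi(q)$ is the Weil index of $\psi\circ q$. If $q(u)=tr_{K/F}(bu\bar u)$, replacing $b$ by $cb$ with $c\in K^{\#\times}$ multiplies $\gamma_\psi(q)$ by $sgn_K(c)$.
- $D$ denotes a Weyl discriminant, and $\Theta^\circ=|D|^{1/2}\Theta$. For a tempered character, $\Theta^\circ$ has at most logarithmic growth, and integration against $\Theta$ gives the trace on the Harish-Chandra Schwartz space (see [Li12] for covers).
- $\mathrm{cay}(X)=(1+X)(1-X)^{-1}$.

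We also need the Weyl calculus [Tho13]. Let $\mathbb W$ be a symplectic space. Let $\rho$ and $\omega$ be its Heisenberg and Weil representations on the Schwartz space $S$, with inner product $(\cdot|\cdot)$ linear in the first variable. The functions $\Phi_{x,y}(w)=(x|\rho(w)\omega(-1)y)$ identify the completed tensor product of $S$ and $\bar S$ with $\mathcal S(\mathbb W)$, equivariantly under $Sp(\mathbb W)$. For a lift $\tilde u$ of $u=\mathrm{cay}(U)$,

$$\int_{\mathbb W}\Phi_{x,y}\overline{\Phi_{t,z}}=(x|t)(z|y),\qquad (x|\omega(\tilde u)y)=\overline{\Theta_\omega(-\tilde u)}\int_{\mathbb W}\Phi_{x,y}(w)\,\psi\big(-\tfrac14\langle Uw,w\rangle\big)\,dw.\tag{1}$$

Moreover $|\Theta_\omega(-\tilde u)|=|\det(1+u)|^{-1/2}$. If $U$ is invertible, the phase of $\Theta_\omega(\tilde u)/\Theta_\omega(-\tilde u)$ is $\gamma_\psi(w\mapsto\langle Uw,w\rangle)$.

## 2. LOCAL LANGLANDS CORRESPONDENCE AND TRANSFER

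2.1. **LLC for $SO(2n+1)$.** The representation $\pi_\eta$ lives on a group $SO(V)$ with $e(V)=\eta(-1)$. The labels $\eta$ are characterized by the identities

$$\sum_{\pi_\eta\in Irr\,SO(V)}\eta(s)\,\Theta_{\pi_\eta}=e(V)\,Trans^{SO(V)}_{H_s}(\Theta_{\phi'}\otimes\Theta_{\phi''}),\tag{2}$$

with Whittaker-normalized transfer factors for pure inner forms. See [Art13, Ish24] for $p$-adic $F$ and [She08] for $F=\mathbb R$. Like the statement of the Main Theorem, this rests on Arthur's classification.

2.2. **LLC for $\tilde G$.** Let $\omega_V$ be the Weil representation of $\tilde G\times O(V)$. Let $T$ be the diagonal torus of $G$. Lift it to $\tilde G$ by the section on which $\Theta_\psi$ is positive; the image contains $-1$. A character $\mu$ of $T$ then gives principal series $\tilde I(\mu)$ of $\tilde G$ and $I(\mu)$ of $SO(V_0)$. We use the following facts.

- **(T1)** Each $\pi\in Irr\,SO(V)$ has exactly one extension to $O(V)$ whose big theta lift is non-zero. That lift has finite length and a unique irreducible quotient $\theta(\pi)$. The map $\theta$ is a bijection from $\bigsqcup_V Irr\,SO(V)$ to the genuine dual of $\tilde G$, and it preserves temperedness [AB98, GS12, GT16].
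- **(T2)** The element $-1$ acts on $\tilde\pi_\eta$ by $\eta(-1)\epsilon(1/2,\phi,\psi)$. See [GS12, Theorem 1.4] and [AG17], and [Ada95] for $F=\mathbb R$.
- **(T3)** $\theta(I(\mu))=\tilde I(\mu)$ for unitary $\mu$ in general position [AB98, GS12]. For $F=\mathbb C$ this holds for all unitary $\mu$ [AB95].

2.3. **Transfer.** By the Weyl integration formula, the transfer of a stable character $\Theta$ of $H_s$ is the function given by
$$Trans(\Theta)^\circ(\tilde\delta)=\sum_\gamma\Delta(\gamma,\tilde\delta)\,\Theta^\circ(\gamma).$$
The sum is over the stable classes $\gamma=(\gamma',\gamma'')$ corresponding to $\delta$. The same formula holds for $SO(V)$.

For $\tilde G$, let $x',x''$ denote the eigenvalues of $\gamma',\gamma''$ other than 1. Then $\gamma$ corresponds to $\delta$ if $W=W'\oplus W''$ and $\tilde\delta=\tilde\delta'\tilde\delta''$, where $\delta'$ has eigenvalues $x'$ and $\delta''$ has eigenvalues $-x''$. Let $K''=F[\delta'']$ and let $R'$ be the characteristic polynomial of $\delta'$. The factor of [Li11] is

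$$\Delta(\gamma,\tilde\delta)=\xi(\tilde\delta')\,\xi(-\tilde\delta'')\,sgn_{K''}\big(R'(-x'')\,(x'')^{-n'}\det(\delta'+1)\big).\tag{3}$$

## 3. ENDOSCOPY THEORY AND FOURIER TRANSFORM

In Sections 3 and 4 we assume $F\neq\mathbb C$.

3.1. **Regular semisimple classes.** Let $\mathcal A_n$ be the set of even, monic, separable polynomials $P$ of degree $2n$. Put $K=F[t]/(P)$, with $\bar t=-t$. Let $\Gamma_n$ be the set of pairs $(P,c)$ with $c\in K^{\#\times}/N(K^\times)$. Writing $\dot P$ for the derivative, such a pair defines two forms on $K$:

$$\langle u,v\rangle=(-1)^n\,tr_{K/F}\frac{c\,u\bar v}{\dot P(t)},\qquad (u,v)=(-1)^n\,tr_{K/F}\frac{c\,u\bar v}{t\dot P(t)}.\tag{4}$$

The first is symplectic, and multiplication by $t$ gives a class in $\mathfrak{sp}(W)$. The second is symmetric. Adding the unique line that gives the right discriminant, we get a space $V$ and a class in $\mathfrak{so}(V)$. By the usual parametrization [Li11, §3], this identifies $\Gamma_n$ with the set of regular semisimple classes in $\mathfrak{sp}(W)$. It also gives $\Gamma_n=\bigsqcup_V\Gamma_n^V$, where $\Gamma_n^V$ is the set of such classes in $\mathfrak{so}(V)$. Stable classes correspond to $\mathcal A_n$.

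Suppose $c=1$. By Euler's formula the spaces are $F[t]/(P)$ and $F[t]/(tP)\simeq V_0$, and the form is $(-1)^n$ times the top coefficient of $u\bar v$. The powers of $t$ span an isotropic flag, which multiplication by $t$ shifts by one step. Hence the classes $(P,1)$ form a Kostant section.

On each classical Lie algebra $\mathfrak g$, and on its subalgebras, we use the bicharacter $\psi(-\frac14tr(XX'))$ to define Fourier transforms and self-dual measures. We write $\gamma(\mathfrak g)$ for its Weil constant.

The Cartan subalgebra attached to $P$ is $\mathfrak t_P=\{x\in K:\bar x=-x\}$, whatever the type of $\mathfrak g$. Its measure induces measures on $\mathcal A_n$ and $\Gamma_n$, and these are locally preserved by multiplication $\mathcal A_{n'}\times\mathcal A_{n''}\dashrightarrow\mathcal A_n$.

Let $O(a)$ be the normalized orbital integral of a Schwartz function $a$. It is bounded and rapidly decreasing, and
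$$\int_{\mathfrak g}|D|^{-1/2}u\,a=\int u\,O(a)$$
for functions $u$ on the set of regular classes.

3.2. **Fourier transform.** Let $\mathfrak g$ be $\mathfrak{sp}(W)$ or $\mathfrak{so}(V)$. For an $L^{3/2}$ function $u$ on its regular classes, define a distribution $\mathcal Fu$ on the same set by
$$\langle\mathcal Fu,O(a)\rangle=\int u\,O(\hat a),\qquad a\in C_c^\infty(\mathfrak g_{reg}).$$
This is the restriction of a Fourier transform to the regular set. The next lemma shows that nothing is lost by restricting.

**Lemma 3.2.1.** *If $\mathcal Fu=0$, then $u=0$.*

*Proof.* Recall that the constant term along a Levi subalgebra $\mathfrak m$ preserves normalized orbital integrals and commutes with the Fourier transform. Call a Schwartz function $a_0$ on $\mathfrak m$ cuspidal if $O(a_0)$ vanishes off the elliptic set. Then $\hat a_0$ is cuspidal, and
$$\|O(\hat a_0)\|_2=\|O(a_0)\|_2,\qquad\|O(\hat a_0)\|_\infty\le C\|O(a_0)\|_1.$$
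The equality is the elliptic case of the local trace formula [Wal95], or of Rossmann's formula [Ros78] over $\mathbb R$. The inequality holds because normalized Fourier transforms of orbital integrals are bounded [BP20, §1.8].

Suppose $u\ne0$. Choose $\mathfrak m$ maximal such that $u$ is non-zero on the set $\Gamma_{ell}(\mathfrak m)$ of its elliptic classes. Let $a_0$ be a test function on $\mathfrak m$ supported on elliptic $\mathfrak g$-regular elements. Choose $a\in C_c^\infty(\mathfrak g_{reg})$ such that $O(a)$ is the push-forward of $O(a_0)$.

By descent, $O(\hat a)$ vanishes on every Levi subalgebra that contains no conjugate of $\mathfrak m$. On $\mathfrak m$ it is the sum of the translates of $O(\hat a_0)$ under the Weyl group of $\mathfrak m$. By the maximality of $\mathfrak m$,
$$0=\int u\,O(\hat a)=\int_{\Gamma_{ell}(\mathfrak m)}u\,O(\hat a_0).$$
These $O(a_0)$ are dense in $(L^1\cap L^2)(\Gamma_{ell}(\mathfrak m))$, and $u\in L^1+L^2$. So the last integral vanishes for every cuspidal $a_0$. We may then take for $\hat a_0$ any test function on the regular elliptic set. Thus $u=0$ on $\Gamma_{ell}(\mathfrak m)$, a contradiction. $\square$

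3.3. **Transfer on Lie algebras.** A factorization $P=P'P''$ of degrees $2n',2n''$ gives $K=K'\times K''$ and $c=(c',c'')$. Put $\kappa(c)=sgn_{K''}(c'')$. For a function $v$ on $\Gamma_n$, set
$$v^\kappa(P',P'')=\sum_c\kappa(c)\,v(P'P'',c).$$
For distributions $u',u''$ on $\mathcal A_{n'},\mathcal A_{n''}$, define a distribution on $\Gamma_n$ by
$$\langle\Lambda(u',u''),v\rangle=\langle u'\otimes u'',v^\kappa\rangle.$$
If $u',u''$ are functions, then
$$\Lambda(u',u'')(P,c)=\sum_{P=P'P''}\kappa(c)\,u'(P')\,u''(P'').$$

The character $\kappa$ belongs to two kinds of endoscopic pairs $(\mathfrak g,\mathfrak h)$:
$$\big(\mathfrak{so}(V),\ \mathfrak{so}_{2n'+1}\times\mathfrak{so}_{2n''+1}\big),\qquad\big(\mathfrak{sp}(W),\ \mathfrak{sp}_{2n'}\times\mathfrak{so}_{2n'',d}\big).$$
Here $\mathfrak{so}_{2n'',d}$ is quasi-split of discriminant $d$. It accounts for the open set of $P''$ such that $(-1)^{n''}P''(0)\in dF^{\times2}$.

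Lie algebra transfer factors equal 1 on the Kostant section [Kot99], so in both cases they equal $\kappa(c)$. Thus $a^{\mathfrak h}$ is a transfer of $a$ when its stable orbital integral $SO(a^{\mathfrak h})$ is $O(a)^\kappa$.

**Theorem 3.3.1.** (i) *If $a^{\mathfrak h}$ is a transfer of $a$, then $\gamma(\mathfrak h)\gamma(\mathfrak g)^{-1}\widehat{a^{\mathfrak h}}$ is a transfer of $\hat a$.*

(ii) *If functions $a$ on $\mathfrak{sp}_{2m}$ and $b$ on $\mathfrak{so}_{2m+1}$ satisfy $SO(a)=SO(b)$ on $\mathcal A_m$, then $SO(\hat a)\doteq SO(\hat b)$.*

*Proof.* For $p$-adic $F$, both parts are theorems of Waldspurger, unconditional by [Ngo10]. Part (i) is in [Wal97], and part (ii) is its non-standard analogue in [Wal08, §1.8]. For $F=\mathbb R$, part (i) is in [CL25]. We prove (ii) over $\mathbb R$ by Harish-Chandra's uniqueness argument.

Fix $P\in\mathcal A_m$. By (i) with $\mathfrak h=\mathfrak g$, the Fourier transform of the stable orbital integral at $P$ is stable. So on each of the two algebras it has the form $|D|^{-1/2}k$ for a bounded function $k$ on $\mathcal A_m$. We show that the difference $k_0$ of the two functions $k$ is zero.

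The two algebras have the same Cartan subalgebras, and their roots are proportional. On $\mathfrak t_P$, descent and Rossmann's formula [Ros78] express $k$ as a sum of exponentials over the Weyl group, times a constant. The constant depends only on $\mathfrak t_P$ and on the signature of the trace form on the Levi subalgebra in which $\mathfrak t_P$ is elliptic. That signature is the same for both algebras, so $k_0=0$ on $\mathfrak t_P$.

Suppose $k_0\neq0$, and let $\mathfrak t$ have minimal split rank among the Cartan subalgebras on which it is non-zero. Let $\Pi$ and $\varpi$ be the products of the positive roots and of the positive coroots. We use two facts from [HC65].

- On a chamber cut out by the real roots, $k_0\Pi/|\Pi|=\sum_wc_we^{w\lambda}$, where $\lambda$ is regular and determined by $P$.
- The functions $\partial(\varpi)(k\Pi/|\Pi|)$ on different Cartan subalgebras agree on their intersections.

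Each real wall lies in a Cartan subalgebra of smaller split rank. Hence $\sum_w sgn(w)c_we^{w\lambda}$ vanishes on the walls of the chamber, and $c_w$ is invariant under the real reflections.

Since $k_0$ is bounded, every $e^{w\lambda}$ with $c_w\ne0$ is bounded on the chamber. By the invariance of $c_w$, it is bounded on all of $\mathfrak t$. So $w\lambda$ is imaginary on $\mathfrak t$, which means $\mathfrak t=\mathfrak t_P$. This is a contradiction. $\square$

For $u\in L^{3/2}(\mathcal A_m)$ we define three distributions $\mathcal F^Bu,\mathcal F^Cu,\mathcal F^Du$ on $\mathcal A_m$ by
$$\langle\mathcal F^\bullet u,SO(a)\rangle=\gamma(\mathfrak h)\int u\,SO(\hat a),\qquad a\in C_c^\infty(\mathfrak h_{reg}).$$
Here $\mathfrak h$ is $\mathfrak{so}_{2m+1}$, $\mathfrak{sp}_{2m}$, or each $\mathfrak{so}_{2m,d}$ in turn. In the last case we take $a$ with $SO(a)$ invariant under the full orthogonal group. These distributions are well defined by part (i) with $\mathfrak h=\mathfrak g$.

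**Corollary 3.3.2.** *We have $\mathcal F^B\doteq\mathcal F^C$. For $u',u''\in L^{3/2}$,*
$$\mathcal F\Lambda(u',u'')\doteq\Lambda(\mathcal F^Cu',\mathcal F^Du'')\quad\text{on }\mathfrak{sp}(W),$$
$$\mathcal F\Lambda(u',u'')\doteq e(V)\,\Lambda(\mathcal F^Bu',\mathcal F^Bu'')\quad\text{on }\mathfrak{so}(V).$$

*Proof.* The first claim is part (ii). For the others, let $a\in C_c^\infty(\mathfrak g_{reg})$ and choose transfers $a^{\mathfrak h}\in C_c^\infty(\mathfrak h_{reg})$. By part (i),
$$\int\Lambda(u',u'')\,O(\hat a)=\sum_{\mathfrak h}\frac{\gamma(\mathfrak h)}{\gamma(\mathfrak g)}\int(u'\otimes u'')\,SO(\widehat{a^{\mathfrak h}})=\gamma(\mathfrak g)^{-1}\big\langle\mathcal F^\bullet u'\otimes\mathcal F^\bullet u'',O(a)^\kappa\big\rangle.$$
Finally, if $V=\langle a_1,\dots,a_{2n+1}\rangle$, the trace form of $\mathfrak{so}(V)$ is a fixed multiple of $\bigoplus_{i<j}\langle a_ia_j\rangle$. So $\gamma(\mathfrak{so}(V))\doteq\prod_{i<j}(a_i,a_j)\doteq e(V)$. $\square$

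3.4. **Transfer factors and the Cayley transform.** For $P\in\mathcal A_m$, let $\gamma_0(P)$ be the Weil index of $u\mapsto\langle tu,u\rangle$, using the first form in (4) with $c=1$.

**Lemma 3.4.1.** *Let $X\in\mathfrak{sp}(W)$ and $Y\in\mathfrak{so}(V)$ have parameter $(P,c)$, with $P(1)\neq0$. In either group, the stable classes $\gamma$ of $H_s$ corresponding to the Cayley transform are indexed by the factorizations $P=P'P''$. For a lift $\tilde\delta$ of $\mathrm{cay}(X)$,*
$$\Delta(\gamma,\mathrm{cay}(Y))=\kappa(c),\qquad\Delta(\gamma,\tilde\delta)=\xi(\tilde\delta)\,\gamma_0(P'')\,\kappa(c).$$

*Proof.* The indexing is clear from the eigenvalues. We compute in $K''$, where $1-t^2$ and $-t^2$ are norms, using
$$\mathrm{cay}(t)-\mathrm{cay}(t')=\frac{2(t-t')}{(1-t)(1-t')}.$$

For $SO(V)$, put $y=\mathrm{cay}(t)$, let $R$ be its characteristic polynomial on $K$, and let $b=(-1)^nc/(t\dot P(t))$. By [Wal10, 1.10] the factor is $sgn_{K''}$ of
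$$\lambda\,b\,\dot R(y)R(-1)\,y^{1-n}\,\frac{y+1}{y-1}=\lambda\,b\,\frac{2^{4n-1}\dot P(t)\,(1-t^2)^{1-n}}{t\,P(1)^2},$$
for a constant $\lambda\in F^\times$. So the factor is $sgn_{K''}(\lambda_1c'')$ for a constant $\lambda_1$. For small $Y$ it must equal the Lie algebra factor $\kappa(c)$. Every $K''$ occurs for small $Y$, so $sgn_{K''}(\lambda_1)=1$.

For $\tilde G$ we have $-x''=\mathrm{cay}(t)$, and the argument of $sgn_{K''}$ in (3) equals
$$(-1)^{n'}P'(t)\,(1-t^2)^{-n'}\big(4^{n'}/P'(1)\big)^2.$$
Since $\xi(\tilde\delta)=\xi(\tilde\delta')\xi(\tilde\delta'')$, the last fact in the Notations gives
$$\Delta(\gamma,\tilde\delta)=\xi(\tilde\delta)\,\gamma_\psi\big(\langle Xu,u\rangle|_{W''}\big)\,sgn_{K''}\big((-1)^{n'}P'(t)\big).$$
In $K''$ we have $\dot P=P'\dot P''$, so $X|_{W''}$ has parameter $(P'',(-1)^{n'}c''/P'(t))$. The Weil index is therefore $\gamma_0(P'')\,sgn_{K''}\big((-1)^{n'}c''/P'(t)\big)$, and the extra signs cancel. $\square$

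For a genuine invariant function $\Theta$ on $\tilde G$, or an invariant function $\Theta$ on $SO(V)$, define a function on $\Gamma_n$ or $\Gamma_n^V$ by
$$\Theta^\flat(X)=|P(1)|^{-1/2}\,\xi(\tilde\delta)^{-1}\Theta^\circ(\tilde\delta),\qquad\Theta^\flat(Y)=|P(1)|^{-1/2}\,\Theta^\circ(\mathrm{cay}(Y)).$$
It determines $\Theta$ almost everywhere. Similarly, put
$$u_\phi(P)=|P(1)|^{-1/2}\,\Theta^\circ_\phi(\gamma^+),\qquad u^-_\phi(P)=\gamma_0(P)\,|P(1)|^{-1/2}\,\Theta_\phi^\circ(\gamma^-),$$
where $\gamma^\pm$ has eigenvalues $1$ and $\pm\mathrm{cay}(x)$, for $x$ running over the roots of $P$.

For tempered characters all these functions lie in $L^{3/2}$. Indeed, a Cartan subalgebra is a product of local fields. On each of them $|P(1)|^{-1/2}$ contributes a factor $|1-dx^2|^{-1/2}$, which lies in $L^{3/2}$ even after multiplication by logarithms.

Lemma 3.4.1 now gives

$$Trans_{H_s}^{SO(V)}(\Theta_{\phi'}\otimes\Theta_{\phi''})^\flat=\Lambda(u_{\phi'},u_{\phi''})|_{\Gamma_n^V},\qquad Trans_{H_s}^{\tilde G}(\Theta_{\phi'}\otimes\Theta_{\phi''})^\flat=\Lambda(u_{\phi'},u^-_{\phi''}).\tag{5}$$

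## 4. TRANSFER OF CHARACTERS UNDER THETA CORRESPONDENCE

The aim of this section is the following statement.

**Proposition 4.0.1.** *Let $\pi\in Irr\,SO(V)$ be tempered. Then $\mathcal F\Theta^\flat_{\theta(\pi)}\doteq\mathcal F\Theta^\flat_\pi$ on $\Gamma_n^V$, and $\mathcal F\Theta^\flat_{\theta(\pi)}=0$ on the rest of $\Gamma_n$.*

4.1. **Moment maps.** Identify $V\otimes W$ with $\mathbb W=Hom(W,V)$, and define $w^*$ by $\langle w^*v,u\rangle=(v,wu)$. The symplectic form is $tr(w'^*w)$. The moment maps for the trace forms are
$$\mu_W(w)=-w^*w\in\mathfrak{sp}(W),\qquad\mu_V(w)=ww^*\in\mathfrak{so}(V).$$
For $\Phi\in\mathcal S(\mathbb W)$, let $a_\Phi$ and $b_\Phi$ be the densities of the push-forwards of $\Phi\,dw$ under $\mu_W$ and $\mu_V$. Let $\mathbb W_{reg}$ be the preimage of the regular semisimple set under $\mu_W$.

**Lemma 4.1.1.** *For $\Phi\in C_c^\infty(\mathbb W_{reg})$, the functions $a_\Phi$ and $b_\Phi$ are test functions on the regular sets, and $O(a_\Phi)\doteq O(b_\Phi)$. Every element of $C_c^\infty(\Gamma_n^V)$ arises in this way.*

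*Proof.* Let $X=\mu_W(w)$ have parameter $(P,c)$, and let $Y=\mu_V(w)$. Then $(wu,wv)=-\langle Xu,v\rangle$ and $Yw=-wX$. Hence $w(W)$ carries the second form in (4), with $c$ replaced by $-t^2c$. Since $-t^2$ is a norm, $Y$ also has parameter $(P,c)$. Read backwards, this shows that $\mathbb W_{reg}\to\Gamma_n^V$ is onto.

Both moment maps are submersive at $w$, because $w$ is injective and so has finite stabilizer in each group. Finally $|D(X)|\doteq|D(Y)|$. Thus, up to constants, both orbital integrals are the density of the push-forward of $|D|^{-1/2}\Phi\,dw$ to $\Gamma_n$. $\square$

4.2. **Matrix coefficients.** We write $gx$ and $hx$ for the actions of $\tilde G$ and $O(V)$ in $\omega_V$. Put
$$p_{x,y}(g)=(x|gy),\qquad q_{x,y}(h)=(x|hy).$$

Let $\alpha_1\le\dots\le\alpha_n\le1$ and $\beta_1\le\dots\le\beta_n\le1$ be the absolute values of the Cartan coordinates of $g$ and $h$, with $\beta_j=1$ beyond the Witt index. The standard estimate for the Weil representation [JSL89] gives
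$$|(ghx|y)|\ll\prod_i\alpha_i^{1/2}\prod_{i,j}\min(\alpha_i,\beta_j).$$
Up to logarithms, the Harish-Chandra functions are $\Xi(g)=\prod\alpha_i^{n+1-i}$ and $\Xi(h)=\prod\beta_j^{n+1/2-j}$. Put $\alpha=\prod\alpha_i$ and $\beta=\prod\beta_j$. Then

$$|p_{x,y}|\ll\Xi(g)\alpha^{1/2},\qquad|q_{x,y}|\ll\Xi(h)\beta^{1/2},\qquad|(ghx|y)|\ll\Xi(g)\Xi(h)\alpha^{-1/4}\beta^{1/4}.\tag{6}$$

For the last bound, estimate $\min(\alpha_i,\beta_j)$ by $\alpha_i$, by $\beta_j$ or by $\alpha_i^{1/4}\beta_i^{3/4}$, according as $i<j$, $i>j$ or $i=j$.

The bounds are continuous in $x,y$, and they also hold for derivatives. So $\Phi_{x,y}\mapsto p_{x,y},q_{x,y}$ extend to continuous maps $\Phi\mapsto p_\Phi,q_\Phi$ from $\mathcal S(\mathbb W)$ to the Harish-Chandra Schwartz spaces.

**Lemma 4.2.1.** *Let $\tilde\delta$ lift $\mathrm{cay}(X)$. Then*
$$p_\Phi(\tilde\delta)\doteq\xi(\tilde\delta)^{-1}|P(1)|^{n+1/2}\,\hat a_\Phi(X),\qquad q_\Phi(\mathrm{cay}(Y))\doteq|P(1)|^n\,\hat b_\Phi(Y).$$

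*Proof.* By (1), we only need the phase of $\Theta_\omega(-\tilde u)$ for $\tilde u$ in either group. The group $O(V)$ acts linearly on $\mathcal S(V^n)$, so there the phase is 1.

For $\tilde G$ and $V=V_0$, the representation is $\omega_\psi$ tensored with the linear action on $\mathcal S(W^n)$. So the phase is $\xi$.

For general $V$ we may assume that $\tilde\delta$ lies over the open Bruhat cell. It then acts on $\mathcal S(V^n)$ by a Gaussian kernel. The constant in front has phase $\gamma_\psi(V)^{-n}$ times a number depending on $V$ only through its dimension and discriminant [Kud96, II.4]. The value $\Theta_\omega(-\tilde\delta)$ is the integral of this kernel over the antidiagonal [Tho08]. That contributes $\gamma_\psi(V\otimes B)$, for a form $B$ of rank $n$ depending only on $\delta$.

Let $I$ be the fundamental ideal of the Witt ring. Then $V-V_0\in I^2$, and $\gamma_\psi$ is trivial on $I^3$. So $\gamma_\psi((V-V_0)\otimes B)=\gamma_\psi(V-V_0)^n$, and the phase does not depend on $V$. $\square$

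We take the Haar measures $dg=|P(1)|^{-2n-1}dX$ on $G$ and $dh=|P(1)|^{-2n}dY$ on $SO(V)$, and extend $dh$ to $O(V)$. We have
$$|D(\mathrm{cay}X)|\doteq|P(1)|^{-2n}|D(X)|,\qquad|D(\mathrm{cay}Y)|\doteq|P(1)|^{1-2n}|D(Y)|.$$
Let $\sigma$ and $\pi$ be tempered representations of $\tilde G$ and $SO(V)$, and let $\Phi\in C_c^\infty(\mathbb W_{reg})$. Lemma 4.2.1 gives

$$\Theta_\sigma(p_\Phi)\doteq\langle\mathcal F\Theta^\flat_\sigma,O(a_\Phi)\rangle,\qquad\Theta_\pi(q_\Phi|_{SO(V)})\doteq\langle\mathcal F\Theta_\pi^\flat,O(b_\Phi)\rangle.\tag{7}$$

**Lemma 4.2.2** (cf. [GI14]). *For $x,y,z,t\in S$,*
$$\int_G(x|gy)(gz|t)\,dg\doteq\int_{O(V)}(z|hy)(hx|t)\,dh.\tag{8}$$

*Proof.* Put $\Phi_1=\Phi_{x,y}$ and $\Phi_2=\Phi_{t,z}$. By Lemma 4.2.1 and Parseval's formula, the left side is $\doteq\int a_{\Phi_1}\overline{a_{\Phi_2}}\,dX$. By (1), the right side is
$$\int_{O(V)}\int_{\mathbb W}\Phi_1(h^{-1}w)\,\overline{\Phi_2(w)}\,dw\,dh.$$
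This converges absolutely, since the inner integral of absolute values is $O(\beta^{2n})$. So it suffices to show that $\int\Phi_1(h^{-1}w)\,dh\doteq a_{\Phi_1}(\mu_W(w))$ whenever $\mu_W(w)$ is invertible.

By Witt's theorem, the fibre of $\mu_W$ through $w$ is one $O(V)$-orbit, with stabilizer of order 2. So $dw/dX$ is a multiple of $dh$ on it. The multiple is the absolute value of a ratio of algebraic volume forms, and can be computed over $\bar F$. It is unchanged by $GL(W)$, which scales both $dw$ and $dX$ by $\det^{2n+1}$. Over $\bar F$, all $V$ are isomorphic and $GL(W)$ is transitive on the invertible $X$. Hence the multiple depends on neither $w$ nor $V$. $\square$

4.3. **Proof of Proposition 4.0.1.** Let $\tau$ be either extension of $\pi$ to $O(V)$, acting on a Hilbert space $E$. On $S\otimes\bar E^\infty$ consider the form
$$(x\otimes\bar v\,|\,y\otimes\bar v')=\int_{O(V)}(hx|y)\,\overline{(\tau(h)v|v')}\,dh.$$
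This form is positive semidefinite. Indeed, a matrix $(q_{x_i,x_j})$ is a positive definite Schwartz function, so it acts positively in the regular representation, and hence in the tempered $\tau$.

Let $\sigma_\tau$ be the unitary representation of $\tilde G$ on the Hausdorff completion. Its $K$-finite part is a semisimple quotient of the big theta lift of $\tau$. By (T1), $\sigma_\tau$ is $0$ for one extension, and is $0$ or $\theta(\pi)$ for the other.

Define $L_x\bar v=x\otimes\bar v$. By the definition of the form, $L_y^*L_x=\overline{\tau(q_{y,x})}$. This operator is of trace class, so each $L_x$ is Hilbert–Schmidt. Moreover
$$\begin{aligned}\big(\sigma_\tau(p_{x,y})L_z\bar v\,\big|\,L_t\bar v'\big)&=\iint(x|gy)\,(ghz|t)\,\overline{(\tau(h)v|v')}\,dg\,dh\\&\doteq\iint(kz|y)\,(h'x|t)\,\overline{(\tau(h'k)v|v')}\,dk\,dh'\\&=\big(L_xL_y^*L_z\bar v\,\big|\,L_t\bar v'\big).\end{aligned}$$
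The integrals converge absolutely by (6). In the second line we applied (8) to $hz$, with integration variable $h'$, and then put $h=h'k$. Thus $\sigma_\tau(p_{x,y})\doteq L_xL_y^*$, and

$$tr\,\sigma_\tau(p_{x,y})\doteq tr(L_y^*L_x)=tr\,\tau(q_{x,y}).\tag{9}$$

Sum (9) over the two extensions and extend by continuity to all $\Phi$. If both $\sigma_\tau$ were zero, then (7) and Lemma 4.1.1 would give $\mathcal F\Theta^\flat_\pi=0$, contradicting Lemma 3.2.1. Therefore

$$\Theta_{\theta(\pi)}(p_\Phi)\doteq\Theta_\pi(q_\Phi|_{SO(V)}).\tag{10}$$

By (7) and Lemma 4.1.1, this is the first assertion.

Now form $p_{x,y}$ using a space $V_1\neq V$. For a smooth vector $v$, the map $x\mapsto\theta(\pi)(p_{x,y})v$ is a $\tilde G$-map from $\omega_{V_1}$ to $\theta(\pi)$. It is zero by (T1). So (7) and Lemma 4.1.1 show that $\mathcal F\Theta^\flat_{\theta(\pi)}$ vanishes on $\Gamma_n^{V_1}$. $\square$

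## 5. TRANSFER OF TEMPERED CHARACTERS

Write
$$L_{\phi',\phi''}=Trans^{\tilde G}_{H_s}(\Theta_{\phi'}\otimes\Theta_{\phi''}),\qquad R_{\phi',\phi''}=\sum_\eta\eta(s)\,\Theta_{\tilde\pi_\eta},\qquad\epsilon(\phi)=\epsilon(1/2,\phi,\psi).$$
We must show that $L_{\phi',\phi''}=\epsilon(\phi'')R_{\phi',\phi''}$.

5.1. **Principal series.** Here $F$ is arbitrary. Let $\phi',\phi''$ be the parameters of $I(\mu'),I(\mu'')$, where $\mu=\mu'\otimes\mu''$ is as in (T3). Then $A_\phi=1$, and $R_{\phi',\phi''}$ is the character of $\tilde I(\mu)$.

Both $L$ and $R$ are supported on the split classes. On the lifted torus $T$, the factor (3) equals 1. For regular $\delta\in T$, summing over the ways of dividing its coordinates into $n'$ and $n''$ gives
$$L^\circ_{\phi',\phi''}(\delta)=\mu''(-1)\sum_{w\in W(G,T)}\mu(w\delta)=\mu''(-1)\,R^\circ_{\phi',\phi''}(\delta).$$
The sign comes from the eigenvalues $-x''$. Since $\epsilon(\chi\oplus\chi^{-1})=\chi(-1)$, it equals $\epsilon(\phi'')$.

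This proves the Main Theorem for these parameters. For $F=\mathbb C$ there are no others.

5.2. **General parameters.** Let $F\ne\mathbb C$. By (5) and Corollary 3.3.2,

$$\mathcal FL^\flat_{\phi',\phi''}\doteq\Lambda(\mathcal F^Bu_{\phi'},\ \mathcal F^Du^-_{\phi''}).\tag{11}$$

By Proposition 4.0.1, (2) and (5), the restriction of $\mathcal FR^\flat_{\phi',\phi''}$ to $\Gamma_n^V$ is $\doteq e(V)\,\mathcal F\Lambda(u_{\phi'},u_{\phi''})$, with the Fourier transform taken on $\mathfrak{so}(V)$. The sign $e(V)$ cancels the one in Corollary 3.3.2, and no constant depends on $V$. So on all of $\Gamma_n$,

$$\mathcal FR^\flat_{\phi',\phi''}\doteq\Lambda(\mathcal F^Bu_{\phi'},\ \mathcal F^Bu_{\phi''}).\tag{12}$$

These formulas hold in every rank.

*The case $s=1$.* Here $n''=0$, so the right sides of (11) and (12) coincide. Lemma 3.2.1 gives $L_{\phi,0}\doteq R_{\phi,0}$.

*The case $s=-1$.* By (3), $L_{0,\phi}(\tilde\delta)=L_{\phi,0}(-\tilde\delta)$. By (T2), $R_{\phi,0}(-\tilde\delta)=\epsilon(\phi)R_{0,\phi}(\tilde\delta)$. Hence $L_{0,\phi}\doteq\epsilon(\phi)R_{0,\phi}$.

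Now compare (11) and (12) with $n'=0$. In this case $v\mapsto v^\kappa$ maps onto $C_c^\infty(\mathcal A_n)$, so $\Lambda$ is injective. We obtain, for every tempered $\phi$ of any rank,

$$\mathcal F^Du^-_\phi\doteq\epsilon(\phi)\,\mathcal F^Bu_\phi.\tag{13}$$

*The general case.* Apply (13) to $\phi''$, substitute in (11), and compare with (12). Lemma 3.2.1 gives
$$L_{\phi',\phi''}=C\,\epsilon(\phi'')\,R_{\phi',\phi''},$$
where $C$ depends only on $F,\psi,n'$ and $n''$. Section 5.1 shows that $C=1$. This proves the Main Theorem. $\square$
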